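\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\X}{\mathcal{X}_\psi}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathsf{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[A short proof of joint equidistribution]{A short proof of the joint
equidistribution of maximal flat cylinders and holonomies}
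\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense subgroup of a connected semisimple real algebraic
group, Anosov with respect to a minimal parabolic subgroup. Chow and Fromm proved
that the maximal flat cylinders of $\Gamma$ equidistribute jointly with their
holonomies. We give a short proof of their theorem. It uses no local mixing
theorem, symbolic dynamics, flow boxes or ergodic decomposition, and the
non-arithmeticity that it needs is proved along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and setup}
Throughout, $G$ is the identity component of the group of real points of a
semisimple linear algebraic group. Fix a maximal compact subgroup $K$ and a
minimal parabolic subgroup $P=MAN$, with $A=\exp\fa$ and $M=Z_K(A)$. The group $N$
corresponds to the positive roots of a Weyl chamber $\fa^+$, and $N^+$ is its
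opposite. Let $w_0\in K$ represent the longest Weyl element, and put
$\mathsf i=-\Ad(w_0)|_\fa$. For $g\in G$, write $g^+=gP$ and $g^-=gw_0P$; the pairs
of flags of the form $(g^+,g^-)$ are said to be in general position. The Iwasawa
cocycle $\sigma$ is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$, and the
Hopf coordinates of $gM$ are $(g^+,g^-,\sigma(g,e^+))$.

Let $\Gamma<G$ be torsion-free, discrete, Zariski dense and \emph{Anosov} with
respect to $P$. Thus $\Gamma$ is Gromov hyperbolic, and its boundary embeds
continuously and equivariantly in $G/P$, with distinct points going to flags in
general position. The image is the limit set $\Lambda$, and $\Lambda^{(2)}$ denotes
the set of pairs of distinct points of $\Lambda$. Each $\gamma\ne e$ in $\Gamma$
can be written as
\[
\gamma=g\exp(\lambda(\gamma))\,m\,g^{-1},\qquad
\lambda(\gamma)\in\interior\fa^+,\quad m\in M .
\]
The points $\gamma^\pm=g^\pm$ are its attracting and repelling flags, and the
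conjugacy class $h_\gamma$ of $m$ in $M$ is its \emph{holonomy}. The holonomies
generate a closed normal subgroup $M_\Gamma<M$, whose Haar probability measure we
call $m_\Gamma$.

Fix a \emph{tangent form} $\psi\in\fa^*$: it dominates Quint's growth indicator
function $\psi_\Gamma$, and $\psi(\mathsf v)=\psi_\Gamma(\mathsf v)=1$ for some
$\mathsf v\in\interior\fa^+$. Put
\[
\ell(\gamma)=\psi(\lambda(\gamma)),\qquad c^+=\psi\circ\sigma,\qquad
c^-=\psi\circ\mathsf i\circ\sigma,\qquad s^\pm(g)=c^\pm(g,e^\pm).
\]
Let $\nu^+$ and $\nu^-$ be the conformal probability measures on $\Lambda$ for
$\psi$ and $\psi\circ\mathsf i$, so that
\begin{equation}\label{eq:conformal}
d\nu^\pm(\gamma x)=e^{-c^\pm(\gamma,x)}\,d\nu^\pm(x)\qquad(\gamma\in\Gamma).
\end{equation}
They define a $\Gamma$-invariant Radon measure on $\Lambda^{(2)}$,
\[
d\omega(g^+,g^-)=e^{s^+(g)+s^-(g)}\,d\nu^+(g^+)\,d\nu^-(g^-).
\]
With $dz$ a Lebesgue measure on $\fa$, the product $\omega\otimes dz$ descends to
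the \emph{Bowen--Margulis--Sullivan measure} $\m_\psi$ on $\Gamma\backslash G/M$.
The group $\Gamma$ also acts on $\Lambda^{(2)}\times\R$, by
$\gamma(x,y,t)=(\gamma x,\gamma y,t+c^+(\gamma,x))$. The quotient $\X$ is compact,
and $\omega\otimes dt$ descends to a finite measure $m_{\X}$ on it.

A (positively oriented) \emph{maximal flat cylinder} is an orbit
$C=\Gamma gAM\subset\Gamma\backslash G/M$ such that $g^{-1}\Gamma g$ meets
$\exp(\interior\fa^+)M$. These orbits correspond to the conjugacy classes
$[\gamma]$ of primitive elements, and $C\cong\fa/\Z\lambda(\gamma)$; see
Section~\ref{sec:joint}. The cylinder $C$ has \emph{$\psi$-circumference}
$\ell_\psi(C)=\ell(\gamma)$ and \emph{holonomy} $h_C=h_\gamma$, and it carries the
measure $V_C$ induced by $dz$.

\subsection{Statement of the main results}
Write $\mathcal C_\psi(T)$ for the set of cylinders with $\ell_\psi(C)\le T$. We
prove the main theorem of \cite{CF23} and its corollary.

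\begin{theorem}[Joint equidistribution; Chow--Fromm]\label{thm:main}
For every $f\in C_{\mathrm c}(\Gamma\backslash G/M)$ and every continuous class
function $\varphi$ on $M$,
\begin{align*}
\lim_{T\to\infty}\frac1{e^{T}}\sum_{C\in\mathcal C_\psi(T)}V_C(f)\,\varphi(h_C)
&=\frac{\m_\psi(f)}{|m_{\X}|}\int_{M_\Gamma}\varphi\,dm_\Gamma,\\
\lim_{T\to\infty}\frac T{e^{T}}\sum_{C\in\mathcal C_\psi(T)}
\frac{V_C(f)}{\ell_\psi(C)}\,\varphi(h_C)
&=\frac{\m_\psi(f)}{|m_{\X}|}\int_{M_\Gamma}\varphi\,dm_\Gamma.
\end{align*}
\end{theorem}

\begin{corollary}[Equidistribution of holonomies]\label{cor:hol}
For every such $\varphi$,
\[
\lim_{T\to\infty}\frac T{e^{T}}\sum_{C\in\mathcal C_\psi(T)}\varphi(h_C)
=\int_{M_\Gamma}\varphi\,dm_\Gamma .
\]
\end{corollary}

The variants in \cite{CF23} that restrict $\lambda(\gamma)$ to a cone, or order
the cylinders by a norm-like function, are not treated here.

\subsection{Comparison with earlier work}
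Holonomies of closed geodesics were studied by Parry--Pollicott \cite{PP86} for
compact manifolds, and by Margulis--Mohammadi--Oh \cite{MMO14} for geometrically
finite groups in rank one. The proof in \cite{CF23} adapts \cite{MMO14} to the
infinite measure setting. It rests on the local mixing theorem of Chow--Sarkar
\cite{CS23}, which is obtained from Markov sections and the spectral theory of
transfer operators. It also uses the transfer of that theorem to Haar measure
\cite{ELO22} and the ergodic decompositions of Lee--Oh \cite{LO24}. A count in
flow boxes, an effective closing lemma and an identity between the local mixing
constants then give the theorem. None of these ingredients is used below.

Without holonomies, the counting and equidistribution of closed orbits in $\X$
are due to Sambarino \cite{Sam14b}. Blayac--Canary--Zhu--Zimmer \cite{BCZZ24}
obtained them, in much greater generality, from convergence group dynamics, the
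Hopf argument and the method of Margulis \cite{Mar04} and Roblin \cite{Rob03}.
Their paper and Winter's proof of mixing of rank one frame flows \cite{Win15} are
the closest to ours in method.

Several other ideas are borrowed. The invariance of weak limits under both
horospherical foliations is due to Babillot \cite{Bab02} and Coud\`ene
\cite{Cou07}. Smoothing such limits along $AM$, and studying Brin's transitivity
group through the Bruhat decomposition, are as in \cite{Win15}.
Lemma~\ref{lem:rigid} is a form of the non-arithmeticity theorems of Benoist
\cite{Ben00} and Guivarc'h--Raugi \cite{GR07}. Our proof of it rescales the limit
set by a loxodromic element, as in \cite{Win15,ELO23}; see \cite[\S7]{HPS26} for a
related statement on analytic sets. What we add is the short form of that proof,
the passage from correlations to closed orbits through the exact identity
\eqref{eq:exact}, and an identification of the limit that never refers to ergodic
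components.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The ordering of the cylinders does not see $\ker\psi$, so we divide by it from the
start. This leaves a flow on a compact principal $M$-bundle $\Y\to\X$, preserving
a finite measure. The Hopf argument shows that weak limits of translates of a
function on $\Y$ are $M_\Gamma$-invariant, and constant if the function is
$M$-invariant.

We record the closed orbits and their return maps in measures $\Xi_t$. One change
of variables shows that $\Xi_t$, tested on a product function, is asymptotic to a
correlation of the flow. Every limit of $\Xi_t$ is therefore $M_\Gamma$-invariant
and has a known $M$-average. It is also supported where the holonomy lies in
$M_\Gamma$, by the definition of that group. These three properties determine the
limit, constant included.

\subsection*{Organization}
Section~\ref{sec:frames} lists the facts we quote and introduces $\Y$. Weak limits
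are studied in Section~\ref{sec:weak}, and the measures $\Xi_t$ in
Section~\ref{sec:count}. Theorem~\ref{thm:main} and Corollary~\ref{cor:hol} are
deduced in Section~\ref{sec:joint}.

\section{Frames over the limit set}\label{sec:frames}

\subsection{Anosov subgroups}
The following standard facts are all that we quote about $\Gamma$. The first three
are already needed to state Theorem~\ref{thm:main}, and the last holds for every
hyperbolic group.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every $\gamma\neq e$ is loxodromic, and $\gamma^\pm$ are the images
of its attracting and repelling points in $\partial\Gamma$ \cite{GW12}. As in any
torsion-free non-elementary hyperbolic group, the stabilizer of
$(\gamma^+,\gamma^-)$ is infinite cyclic and is the centralizer of $\gamma$, and
$\Gamma$ acts minimally on the infinite set $\Lambda$.
\item\label{F2} Measures $\nu^\pm$ satisfying \eqref{eq:conformal} exist
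\cite[Theorem~8.4]{Qui02}. By minimality their support is $\Lambda$.
\item\label{F3} We have $\ell(\gamma)>0$ for $\gamma\ne e$, and the action of
$\Gamma$ on $\Lambda^{(2)}\times\R$ is properly discontinuous and cocompact
(\cite{Sam14a}, \cite[Proposition~A.1]{Car23}; see also \cite[\S\S3--4]{CS23}).
\item\label{F4} Write $\gamma_n\to(p,q)$ if $\gamma_n\to p$ locally uniformly on
$\Lambda\setminus\{q\}$ and $\gamma_n^{-1}\to q$ locally uniformly on
$\Lambda\setminus\{p\}$. Every sequence leaving all finite subsets of $\Gamma$ has
a subsequence that converges in this sense. If $\gamma_n\to(p,q)$ with $p\neq q$,
then $(\gamma_n^+,\gamma_n^-)\to(p,q)$ \cite{Tuk94}.
\end{enumerate}

\subsection{Frames and measures}
Let $B=\exp(\ker\psi)$. We use $\psi$ to identify $L=AM/B$ with $\R\times M$, and
we write $a_t$ for the central element $(t,e)$. The group $L$ is unimodular; its
Haar measure $dl$ is normalized by giving $M$ mass one. Put
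$G_\Lambda=\{g\in G:g^+,g^-\in\Lambda\}$ and
\[
\tY=G_\Lambda/B,\qquad E^+=\{g:g^+\in\Lambda\}/BN,\qquad
E^-=\{g:g^-\in\Lambda\}/BN^+ .
\]
These are principal right $L$-bundles over $\Lambda^{(2)}$, $\Lambda$ and
$\Lambda$, on which $\Gamma$ acts from the left. Haar measure on any of their
fibers is also written $dl$. Elements of $\tY$ are called \emph{frames}.

The projections $\pi^\pm:\tY\to E^\pm$ commute with $\Gamma$ and $L$, so they are
bijective on fibers. Hence, if $\xi\in E^+$ lies over $x$ and $y\ne x$, exactly one
frame $[\xi,y]$ over $(x,y)$ projects to $\xi$. In the same way, if $\eta\in E^-$
lies over $y\ne x$, exactly one frame $[x,\eta]$ over $(x,y)$ projects to $\eta$.
Both brackets are continuous.

The function $s^\pm$ descends to $E^\pm$, and for $l=(t,m)$ we have
\begin{equation}\label{eq:s}
s^\pm(\gamma gl)=c^\pm(\gamma,g^\pm)+s^\pm(g)\pm t .
\end{equation}
Define measures on $\tY$ and on $E^\pm$ by
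\[
d\m=d\omega\,dl,\qquad d\hat\nu^\pm=e^{s^\pm}d\nu^\pm\,dl .
\]
The map $g\mapsto(g^+,g^-,s^+(g))$ identifies $\tY/M$ with
$\Lambda^{(2)}\times\R$. By \ref{F3}, $\Gamma$ acts properly and freely on $\tY$,
and $\Y=\Gamma\backslash\tY$ is compact. The measure $\m$ descends to an
$L$-invariant measure on $\Y$ of total mass $|\m|=|m_{\X}|$. We identify functions
on $\Y$ with $\Gamma$-invariant functions on $\tY$.

\subsection{Long returns}
The first lemma locates the elements of $\Gamma$ that bring a long orbit segment
back to a compact set.

\begin{lemma}\label{lem:return}
Let $t_n\to+\infty$ and $\gamma_n\in\Gamma$. If $g_n\to g$ and
$h_n:=\gamma_n^{-1}g_na_{t_n}\to h$ in $\tY$, then $\gamma_n\to(g^+,h^-)$.
\end{lemma}

\begin{proof}
By \eqref{eq:s}, $c^+(\gamma_n^{-1},g_n^+)=-t_n+O(1)$, so $\gamma_n$ leaves every
finite set. By \ref{F4} we may assume that $\gamma_n\to(p,q)$, and it remains to
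identify $(p,q)$. Since $\gamma_n^{-1}g_n^\pm\to h^\pm$, the condition $g^+\ne p$
forces $h^+=q$, and $g^-\neq p$ forces $h^-=q$. So $(p,q)$ is either $(g^+,h^-)$
or $(g^-,h^+)$.

Suppose that it is the latter. Take a compact neighborhood $W$ of $g^+$ in
$\Lambda$ that misses $g^-$; then $\gamma_n^{-1}\to h^+$ uniformly on $W$. For
$x\in W$ and large $n$, the frames
\[
[x,\pi^-g_n]\quad\text{and}\quad
\gamma_n^{-1}[x,\pi^-g_n]a_{t_n}=[\gamma_n^{-1}x,\pi^-h_n]
\]
stay in a fixed compact set. Hence $c^+(\gamma_n^{-1},x)=-t_n+O(1)$ uniformly on
$W$. By \eqref{eq:conformal}, $\nu^+(\gamma_n^{-1}W)\to\infty$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $F\in C(\Y)$ and $g,g'\in\tY$. If $\pi^+g=\pi^+g'$, then
$F(ga_t)-F(g'a_t)\to0$ as $t\to+\infty$. If $\pi^-g=\pi^-g'$, the same holds as
$t\to-\infty$.
\end{lemma}

\begin{proof}
Let $t_n\to+\infty$. In the first case, pass to a subsequence and choose
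$\gamma_n$ such that $h_n=\gamma_n^{-1}ga_{t_n}$ converges to a frame $h$.
Lemma~\ref{lem:return} gives $\gamma_n\to(g^+,h^-)$. As $g'^-\neq g^+$, we get
$\gamma_n^{-1}g'a_{t_n}=[\pi^+h_n,\gamma_n^{-1}g'^-]\to h$. So $F(ga_{t_n})$ and
$F(g'a_{t_n})$ both tend to $F(h)$.

In the second case, arrange that $h_n=\gamma_nga_{-t_n}\to h$. Then
$\gamma_n\to(h^+,g^-)$, and $\gamma_ng'a_{-t_n}=[\gamma_ng'^+,\pi^-h_n]\to h$.
\end{proof}

\section{Weak limits of the frame flow}\label{sec:weak}

\subsection{Functions invariant along both horospherical foliations}
This is where Zariski density is used.

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be a continuous left $\Gamma$-invariant function on $G_\Lambda$ such
that $\Phi(g)=\Phi(g')$ whenever $g,g'\in G_\Lambda$ and $g'\in gN\cup gN^+$. Then
$\Phi$ is right $AM_\Gamma$-invariant. If it is right $M$-invariant, it is
constant.
\end{lemma}

\begin{proof}
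After conjugating $\Gamma$ and translating $\Phi$, we may assume that $\Gamma$
contains an element $\gamma_0=\exp(z_0)m_0$ with $z_0\in\interior\fa^+$ and
$m_0\in M$. Then $AM\subset G_\Lambda$. Consider the closed subgroup
\[
H=\{k\in AM:\Phi(kl)=\Phi(l)\text{ for all }l\in AM\},
\]
with Lie algebra $\fh$. Let $b:N^+AMN\to AM$ be the analytic projection of the
open Bruhat cell to its middle factor. For $g_1,g_2\in G_\Lambda$ with
$g_1^{-1}g_2\in N^+AMN$,
\begin{equation}\label{eq:bruhat}
\Phi(g_2l)=\Phi\bigl(g_1\,b(g_1^{-1}g_2)\,l\bigr)\qquad(l\in AM).
\end{equation}
Indeed, write $g_1^{-1}g_2=n^+kn$ with $k\in AM$. The element
$g_2n^{-1}l=g_1n^+kl$ has endpoints $(g_2^+,g_1^-)$, so it belongs to $G_\Lambda$,
and it lies in $g_2lN\cap g_1klN^+$.

Apply \eqref{eq:bruhat} to $(g_1,g_2)=(e,\gamma)$, and to
$(g_1,g_2)\in N\times N^+$. This shows that $H$ contains, whenever they are
defined, the elements
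\begin{equation}\label{eq:inH}
b(\gamma)\quad(\gamma\in\Gamma),\qquad
b(e^{-X}e^{X'})\quad((X,X')\in\Sigma),
\end{equation}
where $\Sigma=\{(X,X')\in\fn\oplus\fn^+:e^X,e^{X'}\in G_\Lambda\}$. The set
$\Sigma$ is the product of the traces of $\Lambda$ on two Bruhat charts of $G/P$.
The Zariski closure of $\Lambda$ is $\Gamma$-invariant and hence all of $G/P$, so
$\Sigma$ is Zariski dense in $\fn\oplus\fn^+$.

\smallskip\noindent\textbf{Step 1: $A\subset H$.}
Let $\zeta$ be a linear form on the Lie algebra of $AM$ that vanishes on $\fh$. The
function $R(X,X')=\zeta(\log b(e^{-X}e^{X'}))$ is analytic near $0$, and by
\eqref{eq:inH} it vanishes on $\Sigma$ near $0$. We claim that $R=0$ near $0$.

The set $\Sigma$ is invariant under $(\Ad\gamma_0^{-1},\Ad\gamma_0)=D_1D_2$, where
$D_1$ and $D_2$ are the commuting maps coming from $\exp z_0$ and $m_0$. The map
$D_1$ is diagonalizable with eigenvalues in $(0,1)$. In coordinates that
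diagonalize it, composition with $D_1$ multiplies each monomial by a factor
$e^{-r}$; call $r$ the weight of the monomial. Only finitely many monomials have
weight below a given bound. If $R\ne0$, let $r$ be the least weight in its Taylor
series, and let $R_0\neq0$ be the polynomial formed by the terms of weight $r$.
Then $e^{rj}R\circ D_1^j\to R_0$ locally uniformly as $j\to\infty$. Let
$j\to\infty$ along a sequence with $m_0^j\to e$. For $Z\in\Sigma$ we obtain
\[
R_0(Z)=\lim e^{rj}R(D_1^jD_2^jZ)=0,
\]
contrary to the Zariski density of $\Sigma$. This proves the claim.

For a positive restricted root $\alpha$, choose an $\mathfrak{sl}_2$-triple with
$X_\alpha\in\fn$, $X_{-\alpha}\in\fn^+$ and $H_\alpha\in\fa$ the coroot.
Multiplying $2\times2$ matrices gives
\[
b(e^{sX_\alpha}e^{tX_{-\alpha}})=\exp(\log(1+st)H_\alpha)
\]
for small $s,t$. Hence $\zeta(H_\alpha)=0$. The coroots span $\fa$, so
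$\fa\subset\fh$.

\smallskip\noindent\textbf{Step 2: $H$ is open and normal in $AM$.}
By Step 1, $H=A(H\cap M)$. This set is semialgebraic, because compact linear
groups are algebraic. By \eqref{eq:inH}, $\Gamma$ lies in the union of $N^+HN$ and
the non-open Bruhat cells. If $\dim H<\dim AM$, that union is a semialgebraic set
of dimension less than $\dim G$, which contradicts the Zariski density of $\Gamma$.
So $H\supset AM^\circ$. As $M/M^\circ$ is abelian \cite[Theorem~7.53]{Kna02}, $H$
is normal in $AM$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $g\in G_\Lambda$, and choose $\delta\in\Gamma$ with $\delta g^+\neq e^-$. Then
$\delta g\in N^+AMN$, and by \eqref{eq:bruhat} the element $k_g=b(\delta g)$
satisfies
\begin{equation}\label{eq:kg}
\Phi(gl)=\Phi(k_gl)\qquad(l\in AM).
\end{equation}
Since $H$ is normal, it follows that $\Phi$ is right $H$-invariant. If
$\gamma=gkg^{-1}\in\Gamma$ with $k\in\exp(\interior\fa^+)M$, then
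$\Phi(k_gkl)=\Phi(\gamma gl)=\Phi(k_gl)$ for all $l$. Thus $k_gkk_g^{-1}\in H$, and
so $k\in H$. Hence $H$ contains $A$ and every holonomy, and $AM_\Gamma\subset H$.
Finally, if $\Phi$ is right $M$-invariant, then \eqref{eq:kg} gives
$\Phi(g)=\Phi(e)$.
\end{proof}

\subsection{The Hopf argument}
The group $L$ acts on the real Hilbert space $L^2(\Y,\m)$ by the isometries
$U_lF(g)=F(gl)$. We abbreviate $U_{a_t}$ to $U_t$.

\begin{proposition}\label{prop:hopf}
Suppose that $t_n\to+\infty$ and that $U_{t_n}\to Q$ in the weak operator
topology. Let $F\in C(\Y)$.
\begin{enumerate}
\item $QU_mF=QF$ for every $m\in M_\Gamma$.
\item If $F$ is $M$-invariant, then $QF$ is the constant $\m(F)/|\m|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Hc^\pm\subset L^2(\Y)$ consist of the functions that agree almost everywhere
with $\phi^\pm\circ\pi^\pm$ for some Borel function $\phi^\pm$ on $E^\pm$. These
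subspaces are closed, as one sees by taking the upper limit of an almost
everywhere convergent subsequence.

By Mazur's lemma, there are convex combinations $F_j$ of $\{U_{t_n}F:n\ge j\}$
that converge to $QF$ in norm and almost everywhere. In particular $QF$ is
bounded. By Lemma~\ref{lem:asymptotic}, $\limsup_jF_j$ is constant on the fibers
of $\pi^+$, so $QF\in\Hc^+$. Since $C(\Y)$ is dense, the range of $Q$ lies in
$\Hc^+$. In the same way, the range of $Q^*=\lim U_{-t_n}$ lies in $\Hc^-$. Now $Q$
commutes with every $U_l$, and therefore with $Q^*$. So $\ker Q=\ker Q^*$, and the
ranges of $Q$ and $Q^*$ have the same closure. We conclude that
\[
\phi:=QF\in\Hc^+\cap\Hc^- .
\]

Choose bounded $\phi^\pm$ representing $\phi$. For $\kappa\in C_{\mathrm c}(L)$,
put $\phi_\kappa(g)=\int_L\kappa(l)\phi(gl)\,dl$, and define $\phi^\pm_\kappa$ on
$E^\pm$ by the same formula. The function $\phi_\kappa^\pm$ is continuous on each
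fiber of $E^\pm\to\Lambda$. By Fubini's theorem,
$\phi^+_\kappa\circ\pi^+=\phi^-_\kappa\circ\pi^-$ on the entire fiber over
$\omega$-almost every pair $(x,y)$. So for $\nu^-$-almost every $y$, the function
$\phi_\kappa^+$ agrees over $\nu^+$-almost every $x\neq y$ with
\[
\xi\longmapsto\phi^-_\kappa(\pi^-[\xi,y]),
\]
which is continuous over $\Lambda\setminus\{y\}$. Since $\nu^+$ has full support,
the functions given by two such points $y$ glue to a continuous function on $E^+$.
The same argument applies to $E^-$. The pullbacks of these two functions to $\tY$
are continuous and equal to $\phi_\kappa$ almost everywhere, so they coincide and
are $\Gamma$-invariant. Their lift to $G_\Lambda$ satisfies the hypotheses of
Lemma~\ref{lem:rigid}.

Thus $\phi_\kappa$ is invariant under $\R\times M_\Gamma$. Letting $\kappa$ run
through an approximate identity, we see that $\phi$ is too, which proves (1). If
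$F$ is $M$-invariant, then $\phi$ is $L$-invariant. So $\phi=\phi_\kappa$ when
$\int\kappa=1$, and $\phi$ is constant by Lemma~\ref{lem:rigid}. The constant is
determined by $\langle QF,1\rangle=\langle F,1\rangle$.
\end{proof}

\section{Counting closed orbits of frames}\label{sec:count}

Let $\E\subset E^+\times E^-$ be the open set of pairs lying over
$\Lambda^{(2)}$. For $t>0$, define a measure $\Xi_t$ on $\E$ by
\[
\Xi_t(\phi)=e^{-t}\sum_{\gamma\ne e}\int_L
\phi\bigl(\pi^+(g_\gamma l),\,\pi^-(\gamma^{-1}g_\gamma la_t)\bigr)\,dl,
\]
where $g_\gamma$ is any frame over $(\gamma^+,\gamma^-)$. It is locally finite,
because $\Gamma$ acts properly on $\tY$.

\subsection{Comparison with correlations}
Call $(u,v)\in C_{\mathrm c}(E^+)\times C_{\mathrm c}(E^-)$ \emph{admissible} if
$u$ and $v$ are supported over open sets $O^+,O^-\subset\Lambda$ with disjoint
closures. Given such nonempty sets, fix $\rho^\pm\geq0$ in $C_{\mathrm c}(O^\pm)$
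with $\nu^\pm(\rho^\pm)=1$, and define functions in $C_{\mathrm c}(\tY)$ by
\[
\hat u(g)=u(\pi^+g)\,\rho^-(g^-)\,e^{-s^-(g)},\qquad
\hat v(g)=v(\pi^-g)\,\rho^+(g^+)\,e^{-s^+(g)} .
\]
Let $F_u,F_v\in C(\Y)$ be the sums of their $\Gamma$-translates. By construction,
\begin{equation}\label{eq:mass}
\m(F_u)=\hat\nu^+(u),\qquad \m(F_v)=\hat\nu^-(v).
\end{equation}

\begin{proposition}\label{prop:compare}
If $(u,v)$ is admissible, then $\Xi_t(u\otimes v)-\langle U_tF_v,F_u\rangle\to0$
as $t\to+\infty$.
\end{proposition}

\begin{proof}
The function $I(\xi,\eta)=\int_Lu(\xi l)v(\eta l)\,dl$ is continuous on
$E^+\times E^-$ and invariant under the diagonal action of $L$. Put
\[
J_t(\gamma,x,y)=I\bigl(\pi^+g,\,\pi^-(\gamma^{-1}ga_t)\bigr),
\qquad g\text{ any frame over }(\gamma x,y),
\]
with $J_t(\gamma,x,y)=0$ if $\gamma x=y$. Then
\begin{equation}\label{eq:xi}
\Xi_t(u\otimes v)=e^{-t}\sum_{\gamma\neq e}J_t(\gamma,\gamma^+,\gamma^-).
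\end{equation}
On the other hand, unfolding gives
$\langle U_tF_v,F_u\rangle
=\sum_\gamma\int_{\tY}\hat u(g)\hat v(\gamma^{-1}ga_t)\,d\m(g)$.
By \eqref{eq:s} and \eqref{eq:conformal}, the exponential factors in the
$\gamma$-term combine to
\[
e^{s^+(g)-s^+(\gamma^{-1}ga_t)}\,d\nu^+(g^+)=e^{-t}\,d\nu^+(\gamma^{-1}g^+).
\]
With $x=\gamma^{-1}g^+$ and $y=g^-$ as variables, we obtain the exact identity
\begin{equation}\label{eq:exact}
\langle U_tF_v,F_u\rangle=e^{-t}\sum_{\gamma\in\Gamma}
\iint J_t(\gamma,x,y)\,\rho^+(x)\rho^-(y)\,d\nu^+(x)\,d\nu^-(y).
\end{equation}
Here $\rho^+\nu^+\otimes\rho^-\nu^-$ is a probability measure on
$W=\overline{O^+}\times\overline{O^-}$. So it suffices to show that
$J_t(\gamma,\cdot,\cdot)$ is nearly constant on $W$.

Call $\gamma$ \emph{$t$-active} if $J_t(\gamma,\cdot,\cdot)$ is not identically
zero on $W$. Only $t$-active elements contribute to \eqref{eq:exact}. The same is
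true of \eqref{eq:xi}, since $J_t(\gamma,\gamma^+,\gamma^-)\neq0$ forces
$\gamma^\pm\in O^\pm$. Choose nonnegative $u_1,v_1$, compactly supported over
$O^+,O^-$ and positive on $\supp u,\supp v$. Let $I^1$ and $J^1_t$ be the
corresponding functions.

\smallskip\noindent\emph{Claim.} Let $t_n\to+\infty$, and let $\gamma_n$ be
$t_n$-active. Along a subsequence, $\gamma_n\ne e$ and
$(\gamma_n^+,\gamma_n^-)\in W$, and there is
$(\xi,\eta)\in\supp u\times\supp v$ such that, uniformly on $W$,
\[
J_{t_n}(\gamma_n,\cdot,\cdot)\to I(\xi,\eta),\qquad
J^1_{t_n}(\gamma_n,\cdot,\cdot)\to I^1(\xi,\eta)>0 .
\]

To prove this, choose $(x_n,y_n)\in W$ and a frame $g_n$ over
$(\gamma_nx_n,y_n)$ such that $\pi^+g_n\in\supp u$ and $\pi^-h_n\in\supp v$, where
$h_n=\gamma_n^{-1}g_na_{t_n}$. The frames $g_n=[\pi^+g_n,y_n]$ and
$h_n=[x_n,\pi^-h_n]$ stay in compact sets, so we may assume that $g_n\to g$ and
$h_n\to h$. Put $\xi=\pi^+g$ and $\eta=\pi^-h$. By Lemma~\ref{lem:return},
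$\gamma_n\to(g^+,h^-)\in O^+\times O^-$. So $(\gamma_n^+,\gamma_n^-)\in W$
eventually, by \ref{F4}.

Now let $(x_n',y_n')$ be any convergent sequence in $W$. Then
$\gamma_nx_n'\to g^+$ and $\gamma_n^{-1}y_n'\to h^-$. Change the endpoints of
$g_n$ one at a time, by setting
\[
k_n=[\pi^+g_n,y_n'],\qquad g_n'=[\gamma_nx_n',\pi^-k_n].
\]
The frame $g_n'$ lies over $(\gamma_nx_n',y_n')$ and has the same limit as $k_n$,
so $\pi^+g_n'\to\xi$. Moreover,
\[
\pi^-(\gamma_n^{-1}g_n'a_{t_n})=\pi^-(\gamma_n^{-1}k_na_{t_n})
=\pi^-[\pi^+h_n,\gamma_n^{-1}y_n']\to\eta .
\]
The claim follows from the continuity of $I$ and $I^1$.

\smallskip
Fix $\varepsilon>0$. The claim shows, by contradiction, that for all large $t$
every $t$-active $\gamma$ is nontrivial and satisfies
\[
|J_t(\gamma,x,y)-J_t(\gamma,\gamma^+,\gamma^-)|\le\varepsilon J^1_t(\gamma,x,y)
\qquad((x,y)\in W).
\]
Integrate over $W$, sum over the $t$-active elements, and use \eqref{eq:xi} and
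\eqref{eq:exact}, the latter also for $(u_1,v_1)$. This gives
\[
|\Xi_t(u\otimes v)-\langle U_tF_v,F_u\rangle|
\le\varepsilon\langle U_tF_{v_1},F_{u_1}\rangle
\le\varepsilon\|F_{u_1}\|_2\|F_{v_1}\|_2 . \qedhere
\]
\end{proof}

\subsection{Identification of the limit}
We give $\E$ the coordinates
\[
\tY\times L\to\E,\qquad (g,k)\mapsto(\pi^+g,\ \pi^-(g)k^{-1}),
\qquad k=(s,m)\in\R\times M .
\]
In them, the $\gamma$-term of $\Xi_t$ is carried by the pairs $(g,k)$ for which $g$
lies over $(\gamma^+,\gamma^-)$ and $\gamma g=gka_t$. For these pairs,
\begin{equation}\label{eq:coords}
s=\ell(\gamma)-t,\qquad m\in h_\gamma\subset M_\Gamma .
\end{equation}
The action of $M$ on the factor $E^-$ becomes left translation of the coordinate
$m$. Finally, $s^-(\pi^-(g)k^{-1})=s^-(g)+s$ by \eqref{eq:s}, so on $\E$ we have
\begin{equation}\label{eq:product}
\hat\nu^+\otimes\hat\nu^-=\m\otimes e^sds\otimes dm,
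\end{equation}
where $dm$ is the Haar probability measure on $M$.

\begin{theorem}\label{thm:frames}
As $t\to+\infty$, the measures $\Xi_t$ converge vaguely to
$|\m|^{-1}\,\m\otimes e^sds\otimes m_\Gamma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compare}, the measures $\Xi_t$ are locally bounded as
$t\to+\infty$. So every sequence $t_n\to+\infty$ has a subsequence along which
$\Xi_{t_n}\to\Xi$ vaguely and $U_{t_n}\to Q$ weakly. Then
\[
\Xi(u\otimes v)=\langle QF_v,F_u\rangle
\]
for all admissible $(u,v)$, and such products determine a Radon measure on $\E$.

Replacing $v$ by $v(\,\cdot\,m)$ replaces $F_v$ by $U_mF_v$. By
Proposition~\ref{prop:hopf}(1), $\Xi$ is therefore invariant under left translation
of the last coordinate by $M_\Gamma$. By \eqref{eq:coords}, it is supported on
$\tY\times\R\times M_\Gamma$. Hence $\Xi=\Xi'\otimes m_\Gamma$ for a measure $\Xi'$
on $\tY\times\R$. The average of $\Xi$ over $M$ is $\Xi'\otimes dm$. By
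Proposition~\ref{prop:hopf}(2) and \eqref{eq:mass}, its value on $u\otimes v$ is
\[
\Bigl\langle Q\int_MU_mF_v\,dm,\ F_u\Bigr\rangle
=\frac{\hat\nu^+(u)\,\hat\nu^-(v)}{|\m|}.
\]
Comparing with \eqref{eq:product} gives $\Xi'=|\m|^{-1}\m\otimes e^sds$.
\end{proof}

\section{Joint equidistribution of cylinders and holonomies}\label{sec:joint}

\subsection{A preparatory lemma}
We first count primitive elements according to their fixed points.

\begin{lemma}\label{lem:primitive}
Let $w\in C_{\mathrm c}(\Lambda^{(2)})$, let $\varphi$ be a continuous class
function on $M$, and put $c_0=|m_{\X}|^{-1}\omega(w)\,m_\Gamma(\varphi)$. With
$\gamma$ running over the primitive elements of $\Gamma$, as $T\to\infty$,
\begin{align*}
S(T):=\sum_{\ell(\gamma)\le T}w(\gamma^+,\gamma^-)\,\varphi(h_\gamma)
&=(c_0+o(1))\,e^T,\\
\sum_{\ell(\gamma)\le T}\frac{w(\gamma^+,\gamma^-)}{\ell(\gamma)}\,\varphi(h_\gamma)
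&=(c_0+o(1))\,\frac{e^T}T .
\end{align*}
\end{lemma}

\begin{proof}
The element $\gamma$ sends $(\gamma^+,\gamma^-,0)$ to
$(\gamma^+,\gamma^-,\ell(\gamma))$. By \ref{F3}, only finitely many $\gamma\neq e$
have $(\gamma^+,\gamma^-)\in\supp w$ and $\ell(\gamma)\le T$. In particular, their
lengths are bounded below by some $\ell_0>0$ independent of $T$.

Let $\bar S(T)$ be the first sum taken over all $\gamma\ne e$. Choose
$\chi\in C_{\mathrm c}(\R)$ with $\int\chi=1$, and apply Theorem~\ref{thm:frames}
to
\[
(g,s,m)\longmapsto w(g^+,g^-)\,\chi(s^+(g))\,\mathbf 1_{(-1,0]}(s)\,\varphi(m).
\]
This function is bounded and compactly supported, and its discontinuities form a
null set for the limit measure. By \eqref{eq:coords} we obtain
\[
\bar S(T)-\bar S(T-1)=(1-e^{-1})\,c_0e^T+o(e^T).
\]
Summing over $T,T-1,T-2,\dots$ gives $\bar S(T)=(c_0+o(1))e^T$.

A non-primitive element counted in $\bar S(T)$ has the form $\gamma^j$, where
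$\gamma$ has the same fixed points, $\ell(\gamma)\le T/2$ and
$2\le j\le T/\ell_0$. By the estimate just proved, applied to $|w|$ and
$\varphi=1$, these elements contribute $O(Te^{T/2})$. This proves the first
formula. By partial summation, the second sum equals
\[
\frac{S(T)}T+\int_{\ell_0}^T\frac{S(t)}{t^2}\,dt
=\frac{S(T)}T+O\Bigl(\frac{e^T}{T^2}\Bigr). \qedhere
\]
\end{proof}

\subsection{Proofs of the main results}
An orbit $C=\Gamma gAM$ is a cylinder exactly when
$(g^+,g^-)=(\gamma^+,\gamma^-)$ for some $\gamma\neq e$. By \ref{F1}, there is a
unique primitive such $\gamma$, and it generates the stabilizer of the pair. It
acts on $\{(\gamma^+,\gamma^-)\}\times\fa$ by translation by $\lambda(\gamma)$. So
cylinders correspond bijectively to primitive conjugacy classes, and
$C\cong\fa/\Z\lambda(\gamma)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f$ as the sum of the $\Gamma$-translates of some
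$\tilde f\in C_{\mathrm c}(G/M)$. In Hopf coordinates, define
$w\in C_{\mathrm c}(\Lambda^{(2)})$ by $w(x,y)=\int_\fa\tilde f(x,y,z)\,dz$. Then
$\omega(w)=\m_\psi(f)$. If $C$ corresponds to $[\gamma]$, unfolding gives
\begin{equation}\label{eq:unfold}
V_C(f)=\sum_{\delta\in\Gamma/\langle\gamma\rangle}w(\delta\gamma^+,\delta\gamma^-)
=\sum_{\beta\in[\gamma]}w(\beta^+,\beta^-),
\end{equation}
because $\langle\gamma\rangle$ is the centralizer of $\gamma$. The two sums in the
theorem are therefore the two sums in Lemma~\ref{lem:primitive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hol}]
By \ref{F3}, there is $\theta\in C_{\mathrm c}(\Lambda^{(2)}\times\R)$ whose
$\Gamma$-translates sum to $1$. Put $w(x,y)=\int_\R\theta(x,y,t)\,dt$. Then
$\omega(w)=|m_{\X}|$. The unfolding in \eqref{eq:unfold}, now over
$\R/\Z\ell(\gamma)$, gives $\sum_{\beta\in[\gamma]}w(\beta^+,\beta^-)=\ell(\gamma)$
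for every primitive $\gamma$. So $\mathcal C_\psi(T)$ is finite, and the second
formula of Lemma~\ref{lem:primitive} is the assertion.
\end{proof}

\end{document}
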